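\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\sat}{\mathrm{sat}^*}
\let\leq\leqslant
\let\geq\geqslant

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{A short proof of the square-root dichotomy for induced poset saturation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The induced saturation number $\mathrm{sat}^*(n,P)$ of a finite poset $P$ is the least size of a family of subsets of $[n]$ that is maximal subject to containing no induced copy of $P$. Freschi, Piga, Sharifzadeh and Treglown showed that this function of $n$ is either bounded or always at least $\min\{2\sqrt n,n/2+1\}$, and Ivan and Jaffe recently showed that the order $\sqrt n$ cannot be improved. We give a self-contained proof of the dichotomy, with exactly the same bound, in about a page. It needs neither the Tur\'an-type theorem for digraphs nor the case analysis on which earlier proofs rely.
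\end{abstract}

\maketitle

\section{Introduction}

A \emph{saturation} problem asks how small a structure can be if it avoids a given configuration and is maximal with this property. Erd\H{o}s, Hajnal and Moon~\cite{ehm} answered this question for graphs avoiding a clique. Gerbner, Keszegh, Lemons, Palmer, P\'alv\"olgyi and Patk\'os~\cite{gklppp} brought it to posets, and the induced version, which is our subject, is due to Ferrara, Kay, Kramer, Martin, Reiniger, Smith and Sullivan~\cite{fkkm}.

Throughout, $P$ is a finite non-empty poset, $[n]:=\{1,\dots,n\}$, and families of sets are ordered by inclusion. A family is \emph{induced $P$-free} if none of its subfamilies is isomorphic to $P$. A maximal induced $P$-free subfamily of $2^{[n]}$ is called \emph{induced $P$-saturated}, and $\sat(n,P)$ is the least size of such a family.

Building on~\cite{fkkm}, Keszegh, Lemons, Martin, P\'alv\"olgyi and Patk\'os~\cite{klmpp} proved that $\sat(n,P)$ is either bounded or at least $\log_2 n$. They conjectured that $\log_2 n$ can be replaced by $n+1$. Freschi, Piga, Sharifzadeh and Treglown then obtained the following bound.

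\begin{theorem}[{\cite[Theorem~1.4]{fpst}}]\label{main}
Let $P$ be a poset. Either $\sat(n,P)$ is bounded by a constant depending only on $P$, or
\[
\sat(n,P)\geq\min\{2\sqrt n,\ n/2+1\}\qquad\text{for every } n\geq 1.
\]
\end{theorem}

Ivan and Jaffe~\cite{ij} have since disproved the conjecture, by exhibiting a five-element poset $P$ with $\sat(n,P)=\Theta(\sqrt n)$. So Theorem~\ref{main} gives the right order of magnitude. The purpose of this note is to give it a simpler proof.

\smallskip

The proof in~\cite{fpst} has two parts. The first is a count. It uses an auxiliary digraph, adapted from Martin, Smith and Walker~\cite{msw}, together with a Tur\'an-type theorem for digraphs that have no transitive cycle of any length. The second part duplicates a point of the ground set, an idea that also underlies~\cite{klmpp}. That saturation survives is shown by an induction with four cases and two auxiliary claims. The only other proof we know of is contained in the extension to hypergrids by \c{C}i\c{c}eksiz, Falgas-Ravry, Lato and Sharifzadeh~\cite{cfls}. It quotes the same Tur\'an-type theorem and uses a condensed form of the same case analysis.

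We keep the division into two parts: the statements of our two lemmata are reformulations of \cite[Lemmata~2.2 and~2.3]{fpst}. The simplification lies in their proofs.

For the count we use the digraph of~\cite{fpst}, but we operate on the sets and not on the digraph. Deleting from the ground set the labels of a directed cycle makes the sets on that cycle equal. This takes the place of the cycle contraction in~\cite{fpst}, where one must check that no two edges are merged and that no transitive cycle is created. Neither check is needed here, because the hypothesis on the sets is plainly inherited under deletion. As in~\cite{fpst}, the count ends with Mantel's theorem. The Tur\'an-type theorem is no longer an ingredient, and in Section~\ref{sec:conc} we recover it as a corollary.

For the second part we enlarge one point to a block $I$ in a single step, and argue in the opposite direction. We take one set $S$ that can be added to the enlarged family and compare it with $S\setminus I$ and $S\cup I$. This immediately yields the two sets that are found in \cite[Claims~2.5 and~2.6]{fpst}. There is no induction and no case distinction, and no copy of $P$ has to be tracked.

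\subsection*{Notation}
Following~\cite{ij}, we say that $\mathcal F\subseteq 2^X$ \emph{strongly separates} $X$ if for each $i\in X$ there are $A,B\in\mathcal F$ with $A\setminus B=\{i\}$. With $P$ fixed, we say that a set $S$ \emph{can be added} to $\mathcal F$ if $S\notin\mathcal F$ and $\mathcal F\cup\{S\}$ is induced $P$-free. Subsets and supersets need not be proper, and directed cycles may have length two.

\section{The proof}

Theorem~\ref{main} is a consequence of the next two statements.

\begin{lemma}\label{count}
If a family $\mathcal F\subseteq2^{[n]}$ of size $m$ strongly separates $[n]$, then $n\leq\max\{2m-2,\ m^2/4\}$.
\end{lemma}

\begin{lemma}\label{block}
Let $\mathcal F\subseteq 2^{[n]}$ be induced $P$-saturated. If $\sat(N,P)>|\mathcal F|$ for some $N>n$, then $\mathcal F$ strongly separates $[n]$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\mathcal F\subseteq2^{[n]}$ be induced $P$-saturated, of size $m=\sat(n,P)$. If $\sat(\cdot,P)$ is unbounded, then $\sat(N,P)>m$ for some $N>n$. The two lemmata now give $n\leq m^2/4$ or $n\leq 2m-2$, that is, $m\geq2\sqrt n$ or $m\geq n/2+1$.
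\end{proof}

\begin{proof}[Proof of Lemma~\ref{count}]
For each point $i$ of the ground set, choose one pair $A,B\in\mathcal F$ with $A\setminus B=\{i\}$ and draw an arrow $A\to B$ labelled $i$.

If $k\geq2$ arrows form a directed cycle, delete their $k$ labels from the ground set and from every member of the family. Each set on the cycle is now contained in the next, so these $k$ sets become equal. Thus we lose at least $k-1$ sets and only $k\leq 2(k-1)$ points, and the new family strongly separates the remaining points. Repeat this until there is no directed cycle. We are left with $t$ sets, where $1\leq t\leq m$, and at least $n-2(m-t)$ points, each labelling one arrow.

With directions ignored, these arrows form a simple graph, as there is no directed cycle of length two. The graph is triangle-free. Indeed, a triangle would consist of arrows $A\to B\to C$ and $A\to C$, and since
\[
A\setminus C\subseteq (A\setminus B)\cup(B\setminus C),
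\]
two of them would have the same label. By Mantel's theorem~\cite{mantel} there are at most $t^2/4$ arrows,\footnote{Here is the standard proof. In a triangle-free graph on $t$ vertices, the neighbours of a vertex of maximum degree $\Delta$ span no edge. So every edge meets one of the other $t-\Delta$ vertices, and there are at most $\Delta(t-\Delta)\leq t^2/4$ edges.} so
\[
n\leq 2(m-t)+t^2/4.
\]
The right-hand side is convex in $t$, and hence is largest at $t=1$ or $t=m$. As $n$ is an integer, this gives $n\leq 2m-2$ or $n\leq m^2/4$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{block}]
Fix $i\in[n]$ and let $I:=\{i\}\cup\{n+1,\dots,N\}$. Call a subset of $[N]$ \emph{whole} if it contains $I$ or is disjoint from $I$. Replacing $i$ by $I$ is an isomorphism from $2^{[n]}$ onto the poset of whole sets. So the image $\mathcal G$ of $\mathcal F$ is induced $P$-free, and no whole set can be added to it. But $|\mathcal G|<\sat(N,P)$, so some set $S\subseteq[N]$, necessarily not whole, can be added to $\mathcal G$. Observe that
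\begin{equation}\label{twin}
\text{no whole set $T$ has the same subsets and the same supersets in $\mathcal G$ as $S$ has.}\tag{$*$}
\end{equation}
Indeed, such a $T$ is not in $\mathcal G$, since otherwise $T\subseteq S\subseteq T$. Hence $\mathcal G\cup\{T\}$ is isomorphic to $\mathcal G\cup\{S\}$, and $T$ can be added to $\mathcal G$, a contradiction.

Every whole subset of $S$ is disjoint from $I$, so $S\setminus I$ and $S$ have the same subsets in $\mathcal G$. By~\eqref{twin}, some $B\in\mathcal G$ contains $S\setminus I$ but not $S$. Being whole, $B$ is disjoint from $I$.

Every whole superset of $S$ contains $I$, so $S\cup I$ and $S$ have the same supersets in $\mathcal G$. By~\eqref{twin}, some $A\in\mathcal G$ is contained in $S\cup I$ but not in $S$. Being whole, $A$ contains $I$.

Since $A\setminus I\subseteq S\setminus I\subseteq B$, we get $A\setminus B=I$. The corresponding members of $\mathcal F$ therefore have difference $\{i\}$.
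\end{proof}

\section{Concluding remarks}\label{sec:conc}

Lemma~\ref{count} is sharp: the rows of an $r\times r$ grid and the complements of its columns are $2r$ sets that strongly separate $r^2$ points \cite[Example~3.1]{fpst}.

In~\cite{fpst} the lemma is deduced from the result below. The deduction can be reversed, so the argument above also gives a short proof of that result. A \emph{transitive cycle} consists of an edge $x\to y$ and a directed path of length at least two from $x$ to $y$. Digraphs have no loops or repeated edges, but may have pairs of opposite edges.

\begin{corollary}[{\cite[Theorem~1.7]{fpst}}]
A digraph $D$ with $m\geq 1$ vertices and no transitive cycle has at most $\max\{2m-2,\lfloor m^2/4\rfloor\}$ edges.
\end{corollary}

\begin{proof}
For a vertex $v$, let $A_v$ be the set of edges $e$ such that $D-e$ has a directed walk, possibly of length zero, from the tail of $e$ to $v$. Consider an edge $e$ from $x$ to $y$. Then $e\in A_x$, while $e\notin A_y$ because there is no transitive cycle. Every other member of $A_x$ lies in $A_y$, as its walk can be extended along $e$. Hence $A_x\setminus A_y=\{e\}$. So the sets $A_v$, of which there are at most $m$, strongly separate the edge set of $D$, and Lemma~\ref{count} applies.
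\end{proof}

Finally, the proof of Lemma~\ref{block} uses nothing about $P$ except that being induced $P$-free is preserved by isomorphisms and by passing to subfamilies. It therefore applies word for word when a collection of posets is forbidden, and so it also proves the more general form of Theorem~\ref{main} stated in \cite[Theorem~3.3]{fpst}.

\end{document}
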